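\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{On closed equations of optimal accuracy for\\ the reduced dynamics of interacting bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed, linear and time-local master equation is derived for $M$ out of $N$ interacting bosons in finitely many modes. It requires no assumption on the initial state, which may be mixed, fragmented or entangled. At any time $t$, and uniformly in $N$, its error for few-particle observables is at most $[\tanh(\gamma t/2)]^M$ times a polynomial in $M$, where $\gamma$ is the largest pair-scattering amplitude. This rate is optimal: for an explicit interaction, every prediction based on the initial $M$-particle state, linear or not, has a worst-case error of at least $[\tanh(\gamma t/2)]^M$. Linear equations of Lindblad form are shown to be limited to errors of order $1/M$. Finally, we obtain exponential accuracy for infinitely many modes and bounded interactions, by combining the dynamics of systems with different particle numbers.
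\end{abstract}

\maketitle

\section{Introduction}
Experiments on interacting Bose gases usually record observables of a few particles, such as momentum distributions or low-order correlation functions. These have the form
\begin{align}
\langle A\rangle(t)=\Tr\{A\rho^{(k)}(t)\},
\end{align}
where $\rho^{(k)}$ is the reduced state of $k$ out of $N$ particles. The other particles act as an environment, so that $\rho^{(k)}$ loses coherence even when the gas is isolated. One would like to compute this process from a closed equation for $M$ particles, with $k\leq M\ll N$. The obstacle is the Bogoliubov-Born-Green-Kirkwood-Yvon (BBGKY) hierarchy, which couples $\rho^{(M)}$ to $\rho^{(M+1)}$.

Gessner and Buchleitner \cite{GB} closed the hierarchy with a pure product ansatz and, at second order in the interaction, arrived at a nonlinear equation of Lindblad type. They pointed out that their derivation is not rigorous, and that the ansatz conflicts with the loss of purity it is meant to describe. They left open whether a closed description exists for mixed states.

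Rigorous results are strongest close to a condensate. There, the Hartree limit \cite{Spohn} has been refined to every order in $1/N$ \cite{PP,BPPS}, and the number of excitations is known to have exponential tails \cite{GRD}. For general states, the limit $N\to\infty$ is a mixture of mean-field trajectories \cite{AN,Carollo}, whose weights are not fixed by finitely many reduced states. Closures by cluster expansions are nonlinear, and simulations show that they can become unstable or fail to improve with the order \cite{PK,KS}. Projections of the Heisenberg dynamics onto few-body observables are also in use, see \cite{PWP} for a recent scheme.

Two results from other fields come closest to ours. Kuwahara \cite{Kuwahara} showed that an evolved few-body spin observable is exponentially close to some $M$-body observable. Br\"ustle and Wiebe \cite{BW} obtained exponential accuracy for norm-preserving nonlinear equations by Carleman linearization. Both constructions proceed in time steps between which the truncation order changes. They do not give an equation of motion at fixed $M$, or the optimal rate of convergence. It is also known that the number of copies needed to reproduce a nonlinear evolution can grow exponentially in time \cite{CY,BW}.

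In this article, we replace the product ansatz by an explicit linear extension of $\rho^{(M)}$ to $M+1$ particles. For finitely many modes, we prove that the resulting master equation is stable and converges exponentially in $M$. This holds for all initial states, all pair interactions and all times, uniformly in $N$ (Theorem~\ref{th.main}).

We then show that its rate, $\tanh(\gamma t/2)$ per retained particle, is exactly the best possible in terms of the scattering amplitude $\gamma$. The lower bound includes nonlinear equations and equations with memory (Theorem~\ref{th.lower}). Our master equation is in general not of Lindblad form, and this is unavoidable: completely positive evolutions are limited to errors of order $1/M$ (Theorem~\ref{th.cp}).

Finally, we remove all dependence on the number of modes (Theorem~\ref{th.inf}). To this end we use several particle numbers at once, a direction suggested in the outlook of \cite{GB}.

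\section{Mathematical framework}
We set $\hbar=1$. Until Section~\ref{sec.inf}, the single-particle space is $\hs=\mathbb{C}^d$, with $d\geq2$, basis $e_1,\dots,e_d$ and annihilation operators $a_1,\dots,a_d$. The symmetric subspace of $\hs^{\otimes n}$ has dimension $D_n=\binom{n+d-1}{d-1}$, and $\cA_n$ denotes the operators on it. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm. The Hamiltonian is
\begin{align}\label{eq.H}
H=\sum_{i=1}^Nh_i+\frac1N\sum_{1\leq i<j\leq N}v_{ij},
\end{align}
where $h$ and $v$ are self-adjoint, and $v$ commutes with the exchange of the two particles. In our upper bounds the factor $1/N$ is only a convention, since $v$ may depend on $N$.

\begin{definition}[Pair-scattering amplitude]
\begin{align}
\gamma:=\max\big\{|\langle\chi\otimes\chi|v|\varphi\otimes\varphi\rangle|:\ \varphi,\chi\in\hs\text{ orthonormal}\big\}\leq\|v\|.
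\end{align}
\end{definition}

\subsection{Density operators and symbols}
For $\sigma\in\cA_n$ and $k\leq n$, let $\sigma^{(k)}\in\cA_k$ be the partial trace over $n-k$ particles, with $\sigma^{(0)}=\Tr\,\sigma$. The adjoint of the partial trace is the map $\iota_n:\cA_k\to\cA_n$ which compresses $A\otimes\mathbb{I}$ to the symmetric subspace. For $k<N$, the reduced states obey the hierarchy
\begin{align}\label{eq.bbgky}
i\frac{\partial}{\partial t}\rho^{(k)}=[H^{[k]},\rho^{(k)}]+\Big(1-\frac kN\Big)\sum_{i=1}^k\Tr_{k+1}[v_{i,k+1},\rho^{(k+1)}],
\end{align}
where $H^{[k]}$ collects the terms of Eq.~(\ref{eq.H}) that involve only the first $k$ particles.

The \textit{symbol} of $A\in\cA_n$ is the function $f(\varphi)=\langle\varphi^{\otimes n}|A|\varphi^{\otimes n}\rangle$ on the projective space of normalized vectors $\varphi$. It determines $A$ by polarization, and we write $A=\Op_nf$. These symbols form a space $\cP_n$ of dimension $D_n^2$. Since $\iota_n$ does not change the symbol, we have $\cP_k\subset\cP_n$ for $k\leq n$, and
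\begin{align}\label{eq.compat}
\Tr\{\sigma\,\Op_nf\}=\Tr\{\sigma^{(k)}\Op_kf\},\qquad \sigma\in\cA_n,\quad f\in\cP_k.
\end{align}

Let $\langle f,g\rangle=\int\bar fg\,d\varphi$, with the unitarily invariant probability measure $d\varphi$. We use the standard decomposition into complex spherical harmonics \cite{Rudin,BGM},
\begin{align}
\cP_n=\cY_0\oplus\dots\oplus\cY_n.
\end{align}
The $\cY_j$ carry inequivalent irreducible representations of $U(d)$, and $\cY_j$ contains $(\bar\varphi_1\varphi_2)^j$. The Laplacian $\Delta\geq0$ of the Fubini-Study metric, suitably normalized, equals $j(j+d-1)$ on $\cY_j$. Let $\Pi_j$ be the orthogonal projector onto $\cY_j$, and define
\begin{align}
J=\sum_j(j+c)\Pi_j,\qquad c=\frac{d-1}{2},\qquad\text{so that}\qquad\Delta=J^2-c^2.
\end{align}
Up to the shift $c$, the operator $J$ counts the particles on which an observable acts irreducibly.

The space $\cP_n$ also carries the normalized Hilbert-Schmidt product
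\begin{align}
\langle f,g\rangle_{(n)}=D_n^{-1}\Tr\{(\Op_nf)^\dagger\,\Op_ng\},
\end{align}
with norm $\|\cdot\|_{(n)}$. The following facts are familiar from Berezin quantization \cite{Berezin}. We include the proof because the constants matter.

\begin{lemma}\label{lm.norms}
The spaces $\cY_0,\dots,\cY_n$ are orthogonal for $\langle\cdot,\cdot\rangle_{(n)}$, and on $\cY_j$
\begin{align}\label{eq.weights}
\langle f,g\rangle_{(n)}=w_{n,j}\langle f,g\rangle,\qquad w_{n,j}=\frac{(n-j)!\,(n+j+d-1)!}{n!\,(n+d-1)!}.
\end{align}
Moreover, for $f\in\cP_m$ with $m\leq n$,
\begin{align}\label{eq.sup}
\|f\|_{(n)}\leq\|\Op_nf\|\leq D_m\|f\|_{(n)}.
\end{align}
\end{lemma}
\begin{proof}
Both products are $U(d)$-invariant. By Schur's lemma, it therefore suffices to compute $w_{n,j}$ on $f=(\bar\varphi_1\varphi_2)^j$. Here $\langle f,f\rangle=j!^2(d-1)!/(2j+d-1)!$ and $\Op_nf=\frac{(n-j)!}{n!}(a_1^\dagger)^ja_2^j$. In the occupation number basis,
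\begin{align}
\Tr\{a_1^j(a_1^\dagger)^j(a_2^\dagger)^ja_2^j\}=j!^2\sum_{n_1+\dots+n_d=n}\binom{n_1+j}{j}\binom{n_2}{j}=j!^2\binom{n+j+d-1}{2j+d-1},
\end{align}
because the sum is the coefficient of $x^n$ in $x^j(1-x)^{-2j-d}$. This gives Eq.~(\ref{eq.weights}).

The first inequality in Eq.~(\ref{eq.sup}) is immediate. For the second, let $\{A_\alpha\}$ be an orthonormal basis of $\Op_n\cP_m$. The operator $\sum_\alpha A_\alpha^\dagger A_\alpha$ does not depend on this basis, and so commutes with the irreducible action of $U(d)$ on the symmetric subspace. Taking the trace shows that it equals $D_m^2\mathbb{I}$. The Cauchy-Schwarz inequality now gives $\|\sum_\alpha x_\alpha A_\alpha\psi\|^2\leq D_m^2\|\psi\|^2\sum_\alpha|x_\alpha|^2$.
\end{proof}

\subsection{Mean-field flow}
The Hartree equation
\begin{align}\label{eq.hartree}
i\dot\varphi=(h+v_\varphi)\varphi,\qquad v_\varphi=\Tr_2\{v\,(\mathbb{I}\otimes|\varphi\rangle\langle\varphi|)\},
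\end{align}
defines a Hamiltonian flow $\Phi_t$ on projective space, which preserves $d\varphi$. Its generator $Xf=\partial_t(f\circ\Phi_t)|_{t=0}$ is therefore anti-Hermitian for $\langle\cdot,\cdot\rangle$. In Section~\ref{sec.meq}, this flow serves only as a tool to estimate the exact $N$-particle generator.

\begin{lemma}\label{lm.flow}
For every $n$ and every $f\in\cP_n$,
\begin{align}\label{eq.classical}
|\langle f,[J,X]f\rangle|\leq\gamma\langle f,Jf\rangle.
\end{align}
\end{lemma}
\begin{proof}
A variation $\chi$ of a solution $\varphi$ obeys
\begin{align}\label{eq.linearized}
i\dot\chi=(h+v_\varphi)\chi+\Tr_2\big\{v\,\big(\mathbb{I}\otimes(|\chi\rangle\langle\varphi|+|\varphi\rangle\langle\chi|)\big)\big\}\varphi.
\end{align}
Its squared Fubini-Study length is $\|\chi\|^2-|\langle\varphi|\chi\rangle|^2$. At any given instant, a choice of phases makes $\chi$ orthogonal to $\varphi$. The derivative of the squared length at that instant is
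\begin{align}
2\,\mathrm{Im}\big(\langle\chi|h+v_\varphi|\chi\rangle+\langle\chi\otimes\varphi|v|\varphi\otimes\chi\rangle+\langle\chi\otimes\chi|v|\varphi\otimes\varphi\rangle\big).
\end{align}
The first term is real, and so is the second, by the exchange symmetry of $v$. The third has modulus at most $\gamma\|\chi\|^2$. Hence $\Phi_t$ stretches tangent vectors by at most $e^{\gamma|t|}$.

Now $\langle f,\Delta f\rangle$ is proportional to $\int|\nabla f|^2d\varphi$, and $\Phi_t$ preserves the measure. Thus
\begin{align}
\langle f\circ\Phi_t,\Delta(f\circ\Phi_t)\rangle\leq e^{2\gamma|t|}\langle f,\Delta f\rangle.
\end{align}
The two one-sided derivatives at $t=0$ give $\pm[J^2,X]=\pm[\Delta,X]\leq2\gamma\Delta\leq2\gamma J^2$ as quadratic forms. Let $Y$ be the compression of $[J,X]$ to $\cP_n$. The compression of $[J^2,X]$ is $JY+YJ$, and $J>0$. Therefore
\begin{align}
\pm Y=\pm\int_0^\infty e^{-sJ}(JY+YJ)e^{-sJ}\,ds\leq2\gamma\int_0^\infty J^2e^{-2sJ}\,ds=\gamma J,
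\end{align}
which is Eq.~(\ref{eq.classical}).
\end{proof}

\section{Closed master equation for the reduced bosonic dynamics}\label{sec.meq}

\subsection{Linear closure of the hierarchy}
To close Eq.~(\ref{eq.bbgky}) at order $M<N$, we need an $(M+1)$-particle operator whose partial trace is a given $\sigma\in\cA_M$. We choose the one of least Hilbert-Schmidt norm. In terms of the unitarily invariant decomposition of density matrices \cite{CA}, this sets the contraction-free part to zero. The result can be written explicitly.

\begin{definition}[Linear closure]
For $\sigma\in\cA_M$,
\begin{align}\label{eq.closure}
\cC\sigma:=\sum_{l=1}^{M+1}(-1)^{l-1}\binom{M+1}{l}^2\binom{2M+d}{l}^{-1}\iota_{M+1}\sigma^{(M+1-l)}.
\end{align}
\end{definition}

\begin{lemma}\label{lm.closure}
We have $(\cC\sigma)^{(M)}=\sigma$. With $\Pi_{\leq M}=\sum_{j\leq M}\Pi_j$, every $g\in\cP_{M+1}$ satisfies
\begin{align}\label{eq.galerkin}
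\Tr\{(\cC\sigma)\,\Op_{M+1}g\}=\Tr\{\sigma\,\Op_M(\Pi_{\leq M}g)\}.
\end{align}
\end{lemma}
\begin{proof}
For $A\in\cA_n$, put $\Gamma_+A=\sum_ia_i^\dagger Aa_i=(n+1)\iota_{n+1}A$ and $\Gamma_-A=\sum_ia_iAa_i^\dagger=nA^{(n-1)}$. The canonical commutation relations give $[\Gamma_-,\Gamma_+]=2n+d$ on $\cA_n$. Applying this $l$ times,
\begin{align}\label{eq.ladder}
\Gamma_-\Gamma_+^l\Gamma_-^{l-1}\sigma=\Gamma_+^l\Gamma_-^l\sigma+l(2M+d+1-l)\,\Gamma_+^{l-1}\Gamma_-^{l-1}\sigma.
\end{align}
Equation~(\ref{eq.closure}) reads $\cC\sigma=\sum_l\mu_l\Gamma_+^l\Gamma_-^{l-1}\sigma$, with $\mu_l=(-1)^{l-1}(M+1)\,l!^{-2}\binom{2M+d}{l}^{-1}$. We have $\mu_l+(l+1)(2M+d-l)\mu_{l+1}=0$ and $\Gamma_-^{M+1}\sigma=0$. By Eq.~(\ref{eq.ladder}), the sum for $\Gamma_-\cC\sigma$ therefore telescopes to $(2M+d)\mu_1\sigma=(M+1)\sigma$. This is the first claim.

The symbols of $\cC\sigma$ and of its adjoint lie in $\cP_M$. By Lemma~\ref{lm.norms}, $\Pi_{M+1}g$ does not contribute to the left-hand side of Eq.~(\ref{eq.galerkin}). The second claim then follows from Eq.~(\ref{eq.compat}).
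\end{proof}

Inserting the closure into the hierarchy gives the \textit{linear $M$-particle master equation}
\begin{align}\label{eq.master}
i\frac{\partial}{\partial t}\sigma=[H^{[M]},\sigma]+\Big(1-\frac MN\Big)\sum_{i=1}^M\Tr_{M+1}[v_{i,M+1},\cC\sigma],\qquad\sigma(0)=\rho^{(M)}(0).
\end{align}
It has $D_M^2$ unknowns and constant coefficients, and $N$ enters only as a parameter.

\subsection{Growth of observables}
Define the exact Heisenberg generator $L$ on $\cP_N$ by $\Op_N(Lf)=i[H,\Op_Nf]$. It is anti-Hermitian for $\langle\cdot,\cdot\rangle_{(N)}$. For $A=\Op_kf$ with $k<N$, the dual form of Eq.~(\ref{eq.bbgky}) is
\begin{align}\label{eq.dual}
(Lf)(\varphi)=\langle\varphi^{\otimes k}|\,i[H^{[k]},A]\,|\varphi^{\otimes k}\rangle+\Big(1-\frac kN\Big)\sum_{j=1}^k\langle\varphi^{\otimes(k+1)}|\,i[v_{j,k+1},A\otimes\mathbb{I}]\,|\varphi^{\otimes(k+1)}\rangle.
\end{align}
Let $G=\Pi_{\leq M}L\Pi_{\leq M}$, acting on $\cP_M$. By Eqs.~(\ref{eq.galerkin}) and (\ref{eq.dual}), $G$ is the dual of the generator in Eq.~(\ref{eq.master}). Together with Eq.~(\ref{eq.compat}), this yields
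\begin{align}\label{eq.duality}
\Tr\{\sigma(t)\,\Op_Mf\}=\Tr\{\rho^{(N)}(0)\,\Op_N(e^{tG}f)\},\qquad f\in\cP_M.
\end{align}

The master equation is thus a Galerkin approximation \cite{GO}, and it inherits several exact properties. It preserves trace and Hermiticity. For $M\geq2$ it conserves energy, because the symbol of $H$ lies in $\cP_2$ and is annihilated by $L$. Since $e^{tG}$ is unitary for $\langle\cdot,\cdot\rangle_{(N)}$, Eqs.~(\ref{eq.sup}) and (\ref{eq.duality}) give $\|\sigma(t)\|_1\leq D_M$ for all $t$. Exponential instabilities, as observed for nonlinear closures in \cite{KS}, cannot occur.

The accuracy depends on how fast $L$ moves observables to large $j$. The next lemma, which is the central estimate, shows that the classical bound~(\ref{eq.classical}) survives at finite $N$ with almost the same constant.

\begin{lemma}\label{lm.growth}
We have $\Pi_iL\Pi_j=0$ for $|i-j|>1$. With $r=\sqrt{1+d/N}$, every $f\in\cP_N$ satisfies
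\begin{align}\label{eq.quantum}
|\langle f,[J,L]f\rangle_{(N)}|\leq r\gamma\,\langle f,Jf\rangle_{(N)}.
\end{align}
\end{lemma}
\begin{proof}
The sum in Eq.~(\ref{eq.dual}) lies in $\cP_{k+1}$. It is exactly the contribution of $v_\varphi$ to $Xf$, while the contribution of $h$ lies in $\cP_k$. Hence $L$ and $X$ both map $\cP_k$ into $\cP_{k+1}$. Each is anti-Hermitian for a product in which the $\cY_j$ are orthogonal, so each is block tridiagonal. The same comparison gives
\begin{align}
\Pi_{j+1}L\Pi_j=\Big(1-\frac jN\Big)B_j,\qquad B_j:=\Pi_{j+1}X\Pi_j,\qquad 0\leq j<N.
\end{align}
With adjoints taken for $\langle\cdot,\cdot\rangle$, the compression of $[J,X]$ to $\cP_N$ is $Y=\sum_{j<N}(B_j+B_j^\dagger)$.

By Lemma~\ref{lm.norms}, $W=\sum_{j\leq N}\sqrt{w_{N,j}}\,\Pi_j$ is an isometry from $\langle\cdot,\cdot\rangle_{(N)}$ to $\langle\cdot,\cdot\rangle$. It commutes with $J$, and
\begin{align}
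W[J,L]W^{-1}=\sum_{j<N}r_j(B_j+B_j^\dagger),
\end{align}
where
\begin{align}
r_j=\Big(1-\frac jN\Big)\sqrt{\frac{N+d+j}{N-j}}=\frac{\sqrt{N(N+d)-j(j+d)}}{N}\leq r.
\end{align}
Take independent random signs $s_j=\pm1$ with means $r_j/r$, and put $U=\sum_{j\leq N}s_0\cdots s_{j-1}\Pi_j$. Then $U$ is unitary, it commutes with $J$, and $UYU^\dagger=\sum_js_j(B_j+B_j^\dagger)$. Lemma~\ref{lm.flow} gives $\pm UYU^\dagger\leq\gamma J$. Averaging over the signs, we obtain $\pm W[J,L]W^{-1}\leq r\gamma J$.
\end{proof}

\subsection{Exponential accuracy for arbitrary initial states}
We now turn Eq.~(\ref{eq.quantum}) into an error bound. The proof uses an exponential weight that weakens with time, a standard device for the propagation of analyticity \cite{LO}. A related estimate for the number of excitations of a condensate appears in \cite{GRD}.

\begin{theorem}\label{th.main}
Let $1\leq k\leq M<N$, let $\rho^{(N)}(0)$ be any bosonic density operator, and let $\sigma$ solve Eq.~(\ref{eq.master}). For all $t\geq0$,
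\begin{align}\label{eq.main}
\big\|\rho^{(k)}(t)-\sigma^{(k)}(t)\big\|_1\leq C_{M,k}\;\gamma t\,\Big[\tanh\frac{\gamma t}{2}\Big]^{M-k},
\end{align}
where
\begin{align}
C_{M,k}=e^{d/2}\,D_{M+1}\,(M+1+c)\left(\frac{e(M+c)}{k+c}\right)^{k+c}.
\end{align}
The prefactor $C_{M,k}$ grows polynomially in $M$. It does not depend on $N$, $t$, $h$, $v$ or the initial state.
\end{theorem}
\begin{proof}
Let $A=\Op_kf$ with $\|A\|\leq1$. Then $\|f\|_{(N)}\leq\|\iota_NA\|\leq1$. Put $g(s)=e^{sG}f\in\cP_M$. By Eq.~(\ref{eq.duality}), the error in the expectation value of $A$ is at most $\|\Op_N(e^{tL}f-g(t))\|$. Since $L$ is block tridiagonal, Duhamel's formula reads
\begin{align}
e^{tL}f-g(t)=\int_0^te^{(t-s)L}\,\Pi_{M+1}L\Pi_M\,g(s)\,ds.
\end{align}
The exact evolution preserves the operator norm. The block $\Pi_{M+1}L\Pi_M=\Pi_{M+1}[J,L]\Pi_M$ has norm at most $r\gamma(M+1+c)$ for $\|\cdot\|_{(N)}$, by Lemma~\ref{lm.growth} restricted to $\cP_{M+1}$. With Eq.~(\ref{eq.sup}),
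\begin{align}\label{eq.duhamel}
\|\Op_N(e^{tL}f-g(t))\|\leq D_{M+1}(M+1+c)\,r\gamma\int_0^t\|\Pi_Mg(s)\|_{(N)}\,ds.
\end{align}
This settles the case $\gamma t=0$, so assume $\gamma t>0$.

For a differentiable function $\eta(s)>0$, put $u(s)=e^{\eta(s)J}g(s)$. Conjugation by $e^{\eta J}$ multiplies the raising blocks of $G$ by $e^{\eta}$ and the lowering blocks by $e^{-\eta}$. The Hermitian part of $e^{\eta J}Ge^{-\eta J}$ is therefore $\sinh\eta\,[J,G]$. As $[J,G]$ is a compression of $[J,L]$, Lemma~\ref{lm.growth} gives
\begin{align}\label{eq.energy}
\frac12\frac{d}{ds}\|u\|_{(N)}^2\leq(\dot\eta+r\gamma\sinh\eta)\,\langle u,Ju\rangle_{(N)}.
\end{align}
The right-hand side vanishes if $q=e^{-\eta}$ solves $\dot q=r\gamma(1-q^2)/2$. For $q(0)=q_0\in(0,1)$, the solution is
\begin{align}
q(s)=\frac{q_0+b_s}{1+q_0b_s},\qquad b_s=\tanh\frac{r\gamma s}{2}.
\end{align}
It stays in $(0,1)$, and $q(s)\leq q_0+b_t$ for $s\leq t$. Since $f\in\cP_k$, we have $\|u(0)\|_{(N)}\leq q_0^{-(k+c)}$. Choosing $q_0=b_t(k+c)/(M+c)$, we find for $s\leq t$
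\begin{align}\label{eq.tail}
\|\Pi_Mg(s)\|_{(N)}\leq\frac{(q_0+b_t)^{M+c}}{q_0^{k+c}}\leq b_t^{M-k}\left(\frac{e(M+c)}{k+c}\right)^{k+c}.
\end{align}
Concavity gives $b_t\leq r\tanh(\gamma t/2)$, and $r^{M-k+1}\leq r^N\leq e^{d/2}$. Inserting Eq.~(\ref{eq.tail}) into Eq.~(\ref{eq.duhamel}) and taking the supremum over $A$ proves the claim.
\end{proof}

No expansion in $v$ or in $1/N$ was made. The master equation therefore reproduces interaction-induced decoherence, for instance the decay of the purity of $\rho^{(1)}$, with an error that is exponentially small in $M$. The operator $\sigma^{(k)}$ need not be positive, but the trace norm of its negative part is also bounded by the right-hand side of Eq.~(\ref{eq.main}).

\section{Limits of closed descriptions: Optimal rate and Lindblad form}
In this section $h$ and $v$ do not depend on $N$. We use the mean-field limit for bounded interactions \cite{Spohn}: if $\rho^{(N)}(0)=|\varphi\rangle\langle\varphi|^{\otimes N}$, then, in trace norm and for every fixed $t$,
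\begin{align}\label{eq.spohn}
\lim_{N\to\infty}\rho^{(1)}(t)=p_t(\varphi):=|\Phi_t\varphi\rangle\langle\Phi_t\varphi|.
\end{align}

\subsection{Arbitrary closures}
Any closed $M$-particle equation predicts $\rho^{(1)}(t)$ as some function $F$ of $\rho^{(M)}(0)$. The best accuracy that can be guaranteed for all particle numbers is
\begin{align}
E_M(t):=\sup_{N>M}\ \inf_F\ \sup_{\rho^{(N)}(0)}\big\|\rho^{(1)}(t)-F\big(\rho^{(M)}(0)\big)\big\|_1.
\end{align}
The infimum runs over all maps, which may depend on $N$, $t$, $h$ and $v$. We bound $E_M$ from below for the two-axis countertwisting interaction \cite{KU}. The proof uses Chebyshev's solution of the problem of approximating a simple pole by polynomials \cite{Achieser}.

\begin{theorem}\label{th.lower}
Let $h=0$ and $v=i\gamma\,(|e_2\otimes e_2\rangle\langle e_1\otimes e_1|-|e_1\otimes e_1\rangle\langle e_2\otimes e_2|)$, which has pair-scattering amplitude $\gamma=\|v\|>0$. For all $M\geq1$ and $t>0$,
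\begin{align}\label{eq.lower}
E_M(t)\geq\Big[\tanh\frac{\gamma t}{2}\Big]^M,\qquad\text{and}\qquad\lim_{M\to\infty}E_M(t)^{1/M}=\tanh\frac{\gamma t}{2}.
\end{align}
\end{theorem}
\begin{proof}
The Hartree equation reads $\dot\varphi_1=-\gamma\bar\varphi_1\varphi_2^2$ and $\dot\varphi_2=\gamma\bar\varphi_2\varphi_1^2$. It preserves the family $\varphi_\theta=\cos(\theta/2)e_1+\sin(\theta/2)e_2$. On this family, $Z=|e_1\rangle\langle e_1|-|e_2\rangle\langle e_2|$ has the expectation value $z=\cos\theta$, and $\dot z=-\gamma(1-z^2)$. With $b=\tanh(\gamma t/2)$ and $\zeta=e^{i\theta}$, its value at time $t$ is
\begin{align}
Z_t(z)=\frac{z-\tanh\gamma t}{1-z\tanh\gamma t}=\mathrm{Re}\,\frac{\zeta-b}{1-b\zeta}
=\mathrm{Re}\Big[(\zeta-b)\sum_{l=0}^{M-1}(b\zeta)^l\Big]+b^M\,\mathrm{Re}\Big[\zeta^M\frac{\zeta-b}{1-b\zeta}\Big].
\end{align}
The first term on the right is a polynomial of degree at most $M$ in $z$. The expression in the last bracket has modulus one, and its argument runs from $0$ to $(M+1)\pi$ as $\theta$ runs from $0$ to $\pi$. Hence there are angles $0=\theta_0<\dots<\theta_{M+1}=\pi$ at which the second term equals $(-1)^jb^M$.

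Put $z_j=\cos\theta_j$. Let $\lambda_j$ be the divided-difference weights $\prod_{l\neq j}(z_j-z_l)^{-1}$, multiplied by a positive constant so that $\sum_j|\lambda_j|=2$. They have signs $(-1)^j$, and they annihilate all polynomials of degree at most $M$. In particular, the $|\lambda_j|$ with even $j$ sum to one, as do those with odd $j$, and
\begin{align}\label{eq.gap}
\sum_j\lambda_jZ_t(z_j)=2b^M.
\end{align}
Define two bosonic states by
\begin{align}
\rho_\pm^{(N)}(0)=\sum_{j:\,\pm\lambda_j>0}\frac{|\lambda_j|}{2}\Big(|\varphi_{\theta_j}\rangle\langle\varphi_{\theta_j}|^{\otimes N}+|\varphi_{-\theta_j}\rangle\langle\varphi_{-\theta_j}|^{\otimes N}\Big).
\end{align}
The matrix elements of the $M$-particle reduction of the bracket are even trigonometric polynomials of degree at most $M$ in $\theta_j$. They are thus polynomials of degree at most $M$ in $z_j$, so that $\rho_+^{(M)}(0)=\rho_-^{(M)}(0)$. Every $F$ makes the same prediction for both states.

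On the other hand, Eqs.~(\ref{eq.spohn}) and (\ref{eq.gap}) give $\Tr\{Z(\rho_+^{(1)}(t)-\rho_-^{(1)}(t))\}\to2b^M$ as $N\to\infty$. Since $\|Z\|=1$, one of the two errors is at least $b^M-o(1)$, uniformly in $F$. This proves the inequality. The limit follows from it and from Theorem~\ref{th.main} with $k=1$.
\end{proof}

Since $\ln\coth(x/2)\leq1/\sinh x$, an error of at most $\epsilon$ requires, for this interaction,
\begin{align}\label{eq.necessary}
M\geq\sinh(\gamma t)\,\ln(1/\epsilon).
\end{align}
Moreover, no closed equation at fixed $M$ becomes exact for all mixed states and all interactions as $N\to\infty$. This includes the nonlinear equation of \cite{GB}.

\subsection{Completely positive closures}
Consider a Lindblad equation for $M$ particles whose coefficients may depend on $t$, $N$, $h$ and $v$, but not on the initial state. Its solution, followed by a partial trace, defines a completely positive and trace-preserving map $\Lambda:\cA_M\to\cA_1$. We show that such maps cannot be exponentially accurate, even for pure condensates. The mechanism is related to the quantum limit on the noise of amplifiers \cite{Caves}.

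The differential of $\Phi_t$ at $\varphi$ is a real-linear map from $\varphi^\perp$ to $(\Phi_t\varphi)^\perp$. Let $\beta\chi=\frac12\big(d\Phi_t(\chi)+i\,d\Phi_t(i\chi)\big)$ be its antilinear part, and set
\begin{align}
\nu(t):=\int\sum_{j=2}^d\|\beta\chi_j\|^2\,d\varphi,
\end{align}
where $\chi_2,\dots,\chi_d$ is an orthonormal basis of $\varphi^\perp$. This is the number of depleted particles in Bogoliubov theory, averaged over the initial condensate. Equation~(\ref{eq.linearized}) gives
\begin{align}
\nu(t)=t^2\int\sum_{i,j=2}^d|\langle\chi_i\otimes\chi_j|v|\varphi\otimes\varphi\rangle|^2\,d\varphi+O(t^3).
\end{align}
The coefficient of $t^2$ is positive whenever $\gamma>0$. As $\nu$ is real analytic and nonnegative, it is then positive except at isolated times.

\begin{theorem}\label{th.cp}
For all $h$, $v$ and $t$, there is a constant $C$ such that, for every $M$ and every completely positive, trace-preserving linear map $\Lambda:\cA_M\to\cA_1$,
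\begin{align}\label{eq.cp}
\frac12\int\big\|p_t(\varphi)-\Lambda\big(|\varphi\rangle\langle\varphi|^{\otimes M}\big)\big\|_1\,d\varphi\geq\frac{\nu(t)}{M}-\frac{C}{M^2}.
\end{align}
\end{theorem}
\begin{proof}
We work with functions of $U\in U(d)$, setting $\varphi=Ue_1$ and $\chi_j=Ue_j$. Scalar products and norms of such functions refer to the normalized Haar measure. For anti-Hermitian $A$, let $\partial_AF(U)=\frac{d}{ds}F(Ue^{sA})|_{s=0}$, and extend this complex-linearly in $A$. Writing $\partial_{ij}$ for $A=|e_i\rangle\langle e_j|$, we have
\begin{align}\label{eq.lie}
\partial_{ij}^\dagger=\partial_{ji},\qquad[\partial_{1i},\partial_{j1}]=\delta_{ij}\partial_{11}-\partial_{ji},\qquad\partial_{ij}\varphi=\delta_{j1}Ue_i.
\end{align}
Let $V$ be a Stinespring isometry of $\Lambda$, with range in $\hs\otimes\mathfrak{e}$ for some ancilla space $\mathfrak{e}$, and put $\Psi=V\varphi^{\otimes M}$. This is a unit vector at each point. It satisfies $\partial_{11}\Psi=M\Psi$, and $\partial_{ij}\Psi=0$ for $j\geq2$.

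Write $p=p_t(\varphi)$ and $p^\perp=\mathbb{I}-p$, acting on the factor $\hs$. Testing the trace norm with $p-p^\perp$ shows that the left-hand side of Eq.~(\ref{eq.cp}) is at least $\epsilon:=\|p^\perp\Psi\|^2$. For $j\geq2$, the derivative $-2\partial_{1j}$ is the derivative along $\chi_j$ plus $i$ times the derivative along $i\chi_j$. Hence
\begin{align}
\alpha_j:=p^\perp(\partial_{1j}p)=-|\beta\chi_j\rangle\langle\Phi_t\varphi|.
\end{align}
Put $F_j=\alpha_j\Psi$ and $S=\sum_j\|F_j\|^2$. From here on, sums run from $2$ to $d$, and constants depend only on the smooth functions $\alpha_j$. The integrand of $S$ is the product of $\sum_j\|\beta\chi_j\|^2$ and the squared length of $p\Psi$. Therefore $S\geq\nu(t)-C_1\epsilon$.

Since $\partial_{1j}(p^\perp\Psi)=-(\partial_{1j}p)\Psi$ and $F_j=p^\perp F_j$, we have
\begin{align}
S=-\sum_j\langle F_j,\partial_{1j}(p^\perp\Psi)\rangle\leq\Big\|\sum_j\partial_{j1}F_j\Big\|\sqrt\epsilon.
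\end{align}
By Eq.~(\ref{eq.lie}),
\begin{align}
\Big\|\sum_j\partial_{j1}F_j\Big\|^2=\sum_{ij}\langle\partial_{1j}F_i,\partial_{1i}F_j\rangle+\sum_{ij}\langle F_i,(\delta_{ij}\partial_{11}-\partial_{ji})F_j\rangle\leq MS+C_2.
\end{align}
Indeed, the only derivative in the middle expression that does not annihilate $\Psi$ is $\partial_{11}$, whose action on $\Psi$ produces $MS$. In all other terms the derivatives fall on the $\alpha_j$. With $C_2>0$, we conclude that
\begin{align}
\epsilon\geq\frac{S^2}{MS+C_2}\geq\frac SM-\frac{C_2}{M^2}\geq\frac{\nu(t)-C_1\epsilon}{M}-\frac{C_2}{M^2}.
\end{align}
If $\epsilon\geq\nu(t)/M$, there is nothing to prove. Otherwise, the last inequality gives Eq.~(\ref{eq.cp}) with $C=C_1\nu(t)+C_2$.
\end{proof}

By Eq.~(\ref{eq.spohn}) and dominated convergence, the same bound holds for the distance to the exact $\rho^{(1)}(t)$, up to a term that vanishes as $N\to\infty$ uniformly in $\Lambda$. For every interaction with $\gamma>0$, a linear closure that is more accurate than $1/M$, uniformly in $N$, must therefore give up complete positivity.

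\section{Infinitely many modes: Extrapolation in the particle number}\label{sec.inf}
The prefactor in Theorem~\ref{th.main} grows with $d$. We now let $\hs$ be any separable Hilbert space, with $h$ self-adjoint and possibly unbounded, and $v$ bounded. For $K\leq N$, consider the closed equations
\begin{align}\label{eq.replica}
i\frac{\partial}{\partial t}\omega_K=\Big[\sum_{i=1}^Kh_i+V_K,\ \omega_K\Big],\qquad V_K=\frac1K\sum_{1\leq i<j\leq K}v_{ij},\qquad\omega_K(0)=\rho^{(K)}(0),
\end{align}
understood as unitary evolutions. They describe $K$ particles of the gas which evolve in isolation, with a coupling enhanced by $N/K$. In particular, $\omega_N=\rho^{(N)}$.

We first show that few-particle expectation values are almost polynomial in $1/K$. The commutator estimate and the time stepping follow Kuwahara's method \cite{Kuwahara}. The additional point is to keep track of the dependence on $K$.

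\begin{lemma}\label{lm.poly}
Let $\kappa\geq1$ and $m\geq k\geq1$ be integers with $R:=2^\kappa m\leq N$, and let $t\geq0$ satisfy $16\|v\|t\leq\kappa$. For every $k$-particle operator $A$ with $\|A\|\leq1$, there is a polynomial $P$ of degree at most $R-m$ such that
\begin{align}
\big|\Tr\{A\,\omega_K^{(k)}(t)\}-P(1/K)\big|\leq2^{-m}\qquad\text{for all integers }K\text{ with }R\leq K\leq N.
\end{align}
\end{lemma}
\begin{proof}
We work on the full space $\hs^{\otimes K}$. For a bounded operator $B$ on $\hs^{\otimes n}$, let $\mathcal{S}_KB$ be the average of $B\otimes\mathbb{I}$ over all permutations of the $K$ particles. We call $O=\mathcal{S}_KB$ an $n$-body operator. For $n<K$,
\begin{align}\label{eq.affine}
[V_K,\mathcal{S}_KB]=\mathcal{S}_K\bigg(\frac1K\sum_{i<j\leq n}[v_{ij},B]\otimes\mathbb{I}+\Big(1-\frac nK\Big)\sum_{i\leq n}[v_{i,n+1},B\otimes\mathbb{I}]\bigg).
\end{align}
Each commutator thus adds at most one particle and one power of $1/K$. We also have
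\begin{align}\label{eq.bernstein}
\|[V_K,O]\|\leq2n\|v\|\,\|O\|.
\end{align}
To see this, write $V_K$ as the average of the $K$ operators $W_l$, where $W_l$ is the sum of the $v_{ij}$ with $i<j$ and $i+j\equiv l\pmod K$. The pairs in $W_l$ are disjoint, and each term of $O$ meets at most $n$ of them. Between unit vectors, the matrix elements of $e^{izW_l}Oe^{-izW_l}$ are therefore entire functions of exponential type at most $2n\|v\|$, bounded by $\|O\|$ for real $z$. By Bernstein's inequality \cite{Boas}, the derivative of such a function on the real axis is at most its type times this bound. Evaluating at $z=0$ gives Eq.~(\ref{eq.bernstein}).

Now evolve $O$ in the Heisenberg picture for a time $t/\kappa$, and expand in a Dyson series in $V_K$, with integrals taken in the strong sense. The free evolution preserves norms, commutes with $\mathcal{S}_K$, and replaces $v$ by a pair interaction of the same norm. By Eq.~(\ref{eq.bernstein}), the term of order $l$ has norm at most
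\begin{align}
\binom{n+l-1}{l}\Big(\frac{2\|v\|t}{\kappa}\Big)^l\|O\|\leq2^{n-1}4^{-l}\|O\|.
\end{align}
Keeping the orders $l\leq n$ gives a $2n$-body operator, with an error of at most $2^{-n}\|O\|/6$.

Start from $\mathcal{S}_KA$, regarded as an $m$-body operator, and repeat this step with $n_s=2^sm$ for $s=0,\dots,\kappa-1$. The exact evolution preserves norms. The accumulated errors therefore obey $\delta_0=0$ and $1+\delta_{s+1}\leq(1+\delta_s)(1+2^{-n_s}/6)$. Since $\sum_s2^{-n_s}\leq2^{1-m}$, we obtain $\delta_\kappa\leq\exp(2^{-m}/3)-1\leq2^{-m}$.

At most $R-m$ commutators were taken. By Eq.~(\ref{eq.affine}), the result is $\mathcal{S}_KB(1/K)$, where $B(x)$ is a polynomial of degree at most $R-m$ whose coefficients act on $\hs^{\otimes R}$ and do not depend on $K$. As $\rho^{(K)}(0)$ is permutation invariant, $P(x)=\Tr\{\rho^{(R)}(0)B(x)\}$ has the required property.
\end{proof}

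It remains to extrapolate from $K\leq M$ to $K=N$ without amplifying the error too much. Well-conditioned extrapolation through a suitable choice of nodes is known from Hamiltonian simulation \cite{LKW}, and polynomial interpolation in $1/N$ from random matrix theory \cite{CGTV}. For a final time $T$, we set
\begin{align}\label{eq.param}
\kappa=\max\{1,\lceil16\|v\|T\rceil\},\qquad m=\Big\lfloor\frac{M}{64(\kappa+4)^2\,8^\kappa}\Big\rfloor,\qquad R=2^\kappa m,\qquad\ell=\Big\lfloor\frac{m}{8(\kappa+4)}\Big\rfloor.
\end{align}
For $i,j\in\{\ell+1,\dots,R\}$, we define the particle numbers and weights
\begin{align}\label{eq.nodes}
K_j=\Big\lceil\frac{R^3}{j^2}\Big\rceil,\qquad c_j=\prod_{i\neq j}\Big(1-\frac{K_i}{N}\Big)\frac{K_j}{K_j-K_i}.
\end{align}

\begin{theorem}\label{th.inf}
Let $M\leq N$ and $m\geq k\geq1$. The $K_j$ are distinct and at most $M$. For every bosonic initial state and all $0\leq t\leq T$,
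\begin{align}\label{eq.inf}
\Big\|\rho^{(k)}(t)-\sum_{j=\ell+1}^Rc_j\,\omega_{K_j}^{(k)}(t)\Big\|_1\leq23\,R^2\,2^{-m/2}.
\end{align}
\end{theorem}
\begin{proof}
Put $y_j=R^3/j^2$. Since $m/(8(\kappa+4))<j\leq R$, we have $R\leq y_j\leq64(\kappa+4)^28^\kappa m\leq M$, and so $R\leq K_j\leq M$. For $i\neq j$, we have $|y_i-y_j|=R^3|i-j|(i+j)/(ij)^2\geq2|i-j|$. Hence
\begin{align}\label{eq.rounding}
|K_i-K_j|\geq|y_i-y_j|\Big(1-\frac1{2|i-j|}\Big)>0,\qquad K_j\leq y_j\Big(1+\frac1R\Big).
\end{align}
The $c_j$ are the Lagrange weights for evaluation at $1/N$ from the nodes $1/K_j$. There are $R-\ell\geq R-m+1$ nodes, so the polynomial of Lemma~\ref{lm.poly} is reproduced exactly. The left-hand side of Eq.~(\ref{eq.inf}) is therefore at most $(1+\sum_j|c_j|)\,2^{-m}$.

To bound the weights, we use Eq.~(\ref{eq.rounding}), the inequality $\prod_{n=1}^R(1-\frac1{2n})^{-1}=4^R/\binom{2R}{R}\leq2\sqrt R$, and $0\leq1-K_i/N\leq1$. This gives
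\begin{align}
|c_j|\leq4eR\prod_{\substack{\ell<i\leq R\\i\neq j}}\frac{i^2}{|i^2-j^2|}=4eR\,\frac{2\,R!^2}{(R-j)!\,(R+j)!}\prod_{i=1}^{\ell}\frac{j^2-i^2}{i^2}\leq8eR\Big(\frac{R^\ell}{\ell!}\Big)^2.
\end{align}
With $x=2^{-\kappa-4}$, we have $(R^\ell/\ell!)^2\leq x^{-2\ell}e^{2xR}\leq2^{m/4}e^{m/8}\leq2^{m/2}$. Thus $1+\sum_j|c_j|\leq(1+8e)R^22^{m/2}$, and $1+8e<23$.
\end{proof}

All initial data in Eq.~(\ref{eq.inf}) are partial traces of $\rho^{(M)}(0)$. Accuracy $\epsilon$ up to time $T$ is therefore reached with
\begin{align}
M=e^{O(1+\|v\|T)}\big(k+\ln(1/\epsilon)\big)
\end{align}
particles, with absolute constants. By Eq.~(\ref{eq.necessary}), neither the exponential dependence on $T$ nor the logarithmic dependence on $\epsilon$ can be avoided. The weights $c_j$ alternate in sign for $N>M$, consistently with Theorem~\ref{th.cp}. Since only the permutation invariance of the density operator was used, Theorem~\ref{th.inf} also holds for fermions with the Hamiltonian~(\ref{eq.H}).

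\section{Summary and conclusion}
The reduced dynamics of interacting bosons admits a closed description without any product state assumption. For finitely many modes, the linear master equation~(\ref{eq.master}) is stable and converges exponentially in the number $M$ of retained particles, for all initial states and uniformly in $N$. Its rate, $\tanh(\gamma t/2)$, is the best that any closure can guarantee at a given pair-scattering amplitude. Linear Lindblad equations reach at best order $1/M$. For infinitely many modes and bounded interactions, the closed system~(\ref{eq.replica}) again gives exponential accuracy.

These results have definite limits. The optimality in Theorem~\ref{th.lower} concerns the worst Hamiltonian at given $\gamma$, and particular Hamiltonians may allow faster convergence. The bound~(\ref{eq.main}) is informative only when $M$ exceeds $(k+d)e^{\gamma t}$ by a logarithmic factor, so it is most useful when $\gamma$ stays bounded as $N$ grows. Theorem~\ref{th.cp} does not cover Lindblad operators that depend on the state; for these, only Theorem~\ref{th.lower} applies. The constants in Theorem~\ref{th.inf} are large and have not been optimized.

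Two questions remain open. One is the optimal rate for infinitely many modes, and whether a single equation for the $M$-particle state attains it. The other is the extension to unbounded interactions: on-site interactions on a lattice are covered here, but contact and Coulomb interactions in the continuum are not.

\end{document}
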